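\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{The sharp bound for the number of Galois points on a plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We prove that an irreducible plane curve of degree $d\ge4$, in any characteristic, has at most $d$ smooth Galois points, unless it is a Hermitian curve or the known curve with infinitely many. We also determine all curves with exactly $d$ of them. The list includes singular curves of degrees $4$, $5$ and $7$ that are special to the characteristics $2$, $5$ and $7$.
\end{abstract}
\maketitle

\section{Introduction}
Let $C\subset\mathbb P^2$ be an irreducible curve of degree $d\ge4$ and geometric genus $g$ over an algebraically closed field $K$ of characteristic $p\ge0$. Following Yoshihara \cite{MY,Y}, a point of $C$ is called \emph{Galois} if the projection from it is a Galois covering of $\mathbb P^1$. Let $\delta(C)$ and $\delta_s(C)$ be the numbers of smooth and of singular Galois points. Throughout, $q$ denotes a power of $p>0$.

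Two curves have exceptionally many Galois points. Fukasawa and Hasegawa \cite{FH} showed that $\delta(C)=\infty$ for the curve $XZ^{q-1}=Y^q$, which we call (FH). For the Hermitian curve, that is, the Fermat curve of degree $q+1$, Homma found $\delta(C)=q^3+1$. All other smooth curves satisfy $\delta(C)\le d$, by work of Yoshihara, Miura, Homma and Fukasawa (see \cite{F1}). For possibly singular curves other than (FH), Fukasawa \cite{F4} proved
$$\delta(C)\le (M(C)+1)(2g-2)+3d,$$
where $M(C)$ is the generic order of contact. This bound is at least $3d$ when $g\ge1$, and it grows with $g$. Better bounds for $p=0$, $g\ge1$ and even $d$ are given in \cite{F5}.

We show that the bound for smooth curves holds for all curves, in every degree and characteristic.

\begin{theorem}\label{main}
Let $C\subset\mathbb P^2$ be an irreducible curve of degree $d\ge4$ in characteristic $p\ge0$, projectively equivalent neither to {\rm(FH)} nor to a Hermitian curve. Then
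$$\delta(C)\le d.$$
Equality holds if and only if $C$ is projectively equivalent to one of the following curves.
\begin{itemize}
\item[(1)] The Ballico--Hefez curve, the image of $(s:t)\mapsto(s^{q+1}:(s+t)^{q+1}:t^{q+1})$, with $q\ge3$.
\item[(2)] $\prod_{\alpha\in\mathbb F_q}(x+\alpha y+\alpha^2)+cy^{q+1}=0$, with $p=2$, $q\ge4$, $c\ne0,1$.
\item[(3)] $Y^q-X^{q-1}Y=X^{(q-1)/2}Z^{(q+1)/2}$, with $q\ge5$ odd.
\item[(4)] $X^3Z+Y^4+Z^4=0$, with $p\ne2,3$.
\item[(5)] $X^2Z^2+XY^2Z+Y^4+X^3Y+\lambda X^4=0$, with $p=2$, $\lambda\in K$.
\item[(6)] $X^4-Y^4=XYZ^2$, with $p=5$.
\item[(7)] $XY(X^3+Y^3)=(X^3-Y^3)Z^2$, with $p=7$.
\item[(8)] $X^7+Y^7=X^2Y^2Z^3$, with $p=2$.
\end{itemize}
\end{theorem}

The Galois points of (1), (2) and (4) are known \cite{F1,F2}. The curves (3) are plane models of the quotient of the Hermitian curve by an involution, whose Galois points were studied in \cite{F6}. We have not found (5)--(8) in the literature on Galois points.

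The only rational curves in the list are those in (1), and they have $\delta_s(C)=(d-1)(d-2)/2$ by \cite{F2}. The genus formula therefore gives the following.

\begin{corollary}
For $C$ as in Theorem \ref{main},
$$\delta(C)+\delta_s(C)\le \frac{d(d-1)}2+1-g.$$
The value $d(d-1)/2+1$ is attained exactly by the Ballico--Hefez curves.
\end{corollary}

Curves with $\delta(C)<d$ are not classified here. In particular, for $p=0$ our bound is weaker than the bound $\delta(C)\le4$ conjectured by Yoshihara (see \cite{F5}).

The main new ingredient is that the fixed part of $|K_{\hat C}-D|$, where $D$ is a line section of the normalization $\hat C$, is almost invariant under all the Galois groups. This determines $C$ when $g\ge d-1$ and some Galois point is not a total flex (Section 5). For $g\le d-2$ we follow the strategy of \cite{F4,F5}, counting flexes and singular points of the dual curve, and add a torsion relation between Galois points (Section 6). For total flexes (Section 4) we use doubly transitive groups, an idea due to Korchm\'aros, Lia and Timpanella \cite{KLT}.

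\section{Preliminaries}
Put $n=d-1$. Let $r:\hat C\to C$ be the normalization and $D$ a line section. We identify smooth points of $C$ with points of $\hat C$. A point of $\hat C$ is a \emph{cusp} if its branch has multiplicity at least $2$. Let $\pi_S:\hat C\to\mathbb P^1$ be the projection from a point $S$.

Let $\Delta$ be the set of smooth Galois points. For $P\in\Delta$, the Galois group $G_P\subset{\rm Aut}(\hat C)$ has order $n$. The fibers of $\pi_P$ are the divisors $r^*\ell-P$ for lines $\ell\ni P$, and each has the form $\sum_{\sigma\in G_P}\sigma Q$. In particular, $G_P$ fixes $P$ if and only if $P$ is a \emph{total flex}, that is, $r^*T_PC=dP$.

Let $\gamma:\hat C\to C^*$ be the dual map. Let $\rho=s(\gamma)q(\gamma)$ be its degree, written as separable times inseparable degree, and put $d^*=\deg C^*$. On a branch $(x,y(x))$ we have $\gamma=(y',xy'-y)$. For $P\in\Delta$, let $\check P$ be the dual line and $\mathcal R_P$ the ramification divisor of $\pi_P$. Taking the Wronskian of the pencil of lines through $P$ gives
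\begin{equation}\label{polar}
\gamma^*\check P=\mathcal R_P+2P-\kappa,\qquad \rho d^*=2g+2n-\deg\kappa .
\end{equation}
Here $\kappa$ is the ramification divisor of $r$. It is supported on the cusps, and has coefficient $m-1$ at a cusp of multiplicity $m$ prime to $p$.

\begin{fact}[{\cite[Theorem 3]{F1}}]\label{smooth}
A smooth curve has $\delta(C)\ge d$ if and only if it is Hermitian or of type {\rm(2)} or {\rm(4)}. For these two types, $\delta(C)=d$.
\end{fact}

\begin{fact}\label{dual}
\begin{itemize}
\item[(a)] If $M(C)=2$ and $p\ne2$, then $\rho=1$. Otherwise $q(\gamma)=M(C)$ {\rm(\cite{HK})}.
\item[(b)] If $g\ge2$ and there are no cusps, then $s(\gamma)=1$ {\rm(\cite[Theorem 4.1, Corollary 4.4]{Kaji})}.
\item[(c)] If $C$ is singular, $q(\gamma)=d-1$ and $d^*>1$, then $C$ is of type {\rm(1)} {\rm(\cite{BH})}.
\end{itemize}
\end{fact}

\begin{fact}[{\cite[\S1]{SV}}]\label{flex}
If $M(C)=2$, the Wronskian divisor $\sum w(Q)Q$ is effective of degree $6g+3n-3$. If the branch $Q$ has multiplicity $j_1$ and contact $j_2$ with its tangent, then its weight satisfies $w(Q)\ge j_1+j_2-3$. For a branch $(x,\sum a_ix^i)$ we have $w(Q)={\rm ord}\sum\binom i2a_ix^{i-2}$.
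\end{fact}

An orbit of a finite group is \emph{short} if its stabilizers are nontrivial.

\begin{fact}[{Dickson; see \cite[Theorem 11.91]{HKT}}]\label{dickson}
The nontrivial finite subgroups of ${\rm PGL}(2,K)$, with the lengths of their short orbits, are as follows.
\begin{itemize}
\item Order prime to $p$: cyclic $(1,1)$; dihedral $(2,N,N)$; $A_4$ $(4,4,6)$; $S_4$ $(6,8,12)$; $A_5$ $(12,20,30)$.
\item Order divisible by $p$: affine groups $(1)$ or $(1,q)$; dihedral with $p=2$ $(N,2)$; $A_5$ with $p=3$ $(10,12)$; ${\rm PSL}(2,q)$ and ${\rm PGL}(2,q)$ $(q+1,q^2-q)$.
\end{itemize}
An orbit of length greater than $1$ with non-cyclic stabilizers is projectively equivalent to some $\mathbb P^1(\mathbb F_q)$.
\end{fact}

\begin{fact}\label{groups}
\begin{itemize}
\item[(a)] Let $\Gamma$ be a doubly transitive group of degree $n+1$ whose point stabilizer has a normal subgroup acting regularly on the other points. If $n$ is not a prime power, then $\Gamma$ has a sharply doubly transitive normal subgroup {\rm(\cite[Theorem 1.1]{HKS})}.
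\item[(b)] If a finite automorphism group $\Gamma$ of a smooth curve $Y$ is partitioned by subgroups $\Gamma_1,\dots,\Gamma_k$, then
$$(k-1)g(Y)+|\Gamma|\,g(Y/\Gamma)=\sum|\Gamma_i|\,g(Y/\Gamma_i)$$
{\rm(Accola, Kani--Rosen; see \cite[Theorem 11.114]{HKT})}.
\end{itemize}
\end{fact}

We also use the following standard results (see \cite{HKT}).
\begin{itemize}
\item The genus formula: $\sum\mu(\mu-1)=(d-1)(d-2)-2g$, where $\mu$ runs over the multiplicities of all points, including infinitely near ones. A branch of multiplicity $\mu$ having contact $\nu$ with a line contributes at least $(\mu-1)(\nu-1)$.
\item Castelnuovo's bound: $4g\le(d-2)^2$ if $\dim|D|\ge3$.
\item Riemann's inequality: a function field generated by two functions of degree $a$ has genus at most $(a-1)^2$.
\item A finite automorphism group fixing a point has a normal Sylow $p$-subgroup (trivial if $p=0$) with cyclic quotient.
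\end{itemize}

\section{Preliminary results on Galois points}
In Sections 3--6 we assume $\delta(C)\ge d$, allowing $\delta(C)=\infty$. We show that $C$ is (FH), Hermitian, or one of (1)--(8). The first lemma is known (see \cite[Lemma 2.5]{F3}).

\begin{lemma}\label{two}
For distinct $P,P'\in\Delta$, we have $G_P\cap G_{P'}=1$. The divisor $\Omega_{PP'}=r^*\overline{PP'}$ is reduced, and $G_P$ acts regularly on $\Omega_{PP'}-P$.
\end{lemma}
\begin{proof}
The two projections generate $K(C)$, which gives the first claim. Let $a,a'$ be the coefficients of $P,P'$ in $\Omega_{PP'}$. All nonzero coefficients of $\Omega_{PP'}-P$ equal $a'$, and all those of $\Omega_{PP'}-P'$ equal $a$. Since $d\ge4$, this forces $a=a'=1$.
\end{proof}

We identify reduced divisors with sets. By the lemma, the tangent line of a branch contains at most one Galois point, and so does any line through the image of a cusp. Hence \emph{a point ramified for two of the $\pi_P$ is a cusp}. Conversely, a cusp is ramified for every $\pi_P$.

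Let $G$ be the group generated by all the $G_P$. The sets $\Omega_{PP'}$ lie in a single $G$-orbit $O$. If $\Delta$ is collinear, then $\Delta=\Omega_{PP'}$. Otherwise $|O|\ge3n$. If some Galois point is not a total flex, then $|O|\ge n+2$.

\begin{lemma}\label{sing}
All branches at a singular point $S$ have the same multiplicity $m$. With at most one exception $P\in\Delta$, the ramification index of $\pi_P$ at these branches is $m$.
\end{lemma}
\begin{proof}
Any two branches at $S$ have the same index for $\pi_P$. The index at a branch equals its multiplicity unless $P$ lies on its tangent, and this happens for at most one $P$. Since $\delta(C)\ge3$, both claims follow.
\end{proof}

If the exception exists, we call it \emph{exceptional for $S$}.

\begin{lemma}\label{M2}
If, for some $P\in\Delta$, the orbit $G_PP$ contains a point $Q\ne P$ that is not a cusp, then $M(C)=2$.
\end{lemma}
\begin{proof}
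By \eqref{polar}, the coefficients of $P$ and $Q$ in $\gamma^*\check P$ differ by $2$. Both are divisible by $q(\gamma)$.
\end{proof}

\begin{lemma}\label{local}
Assume $M(C)=2$. Let $Q$ be a ramification point of $\pi_P$ that is not a cusp, with index $e$, different exponent $\mathfrak d$ and tangent line $\ell$.
\begin{itemize}
\item[(a)] We have $w(Q)\ge e-2$, and $w(Q)\ge e-1$ if $Q=P$. If $p\ne2$ or $e$ is odd, then $w(Q)\ge\mathfrak d-1$.
\item[(b)] Assume that $s(\gamma)=1$ and that no cusp lies over $\ell$. Let $\nu_\ell=n\mathfrak d/e$ be the degree of the part of $\mathcal R_P$ over $\ell$. If $p\nmid e$, then $C^*$ has multiplicity at least $\nu_\ell/\rho$ at $\ell$. If $p\mid e$, then $C^*$ has at least $\lfloor\nu_\ell/n\rfloor$ points of multiplicity $n/\rho$ at or infinitely near $\ell$.
\end{itemize}
\end{lemma}
\begin{proof}
Write the branch as $(x,y(x))$ with $\ell=\{y=0\}$. If $Q\ne P$, put $P$ at infinity. Then ${\rm ord}\,y=e$, and $\check P$ is defined by $y'$, which has order $\mathfrak d$. If $Q=P$, then ${\rm ord}\,y=e+1$, and $\check P$ is defined by $xy'-y$, which has order $\mathfrak d+2$. Part (a) follows by differentiating and using Fact \ref{flex}.

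In both cases the two coordinates of $\gamma$ have order at least $e-1$. If $p\mid e$, the coordinate defining $\check P$ has order at least $\mathfrak d\ge e$, and the other has order exactly $e$. For (b), sum over the $n/e$ points of the fiber, and if $p\mid e$ blow up repeatedly along $\check P$.
\end{proof}

\begin{proposition}\label{linear}
If $C$ is singular and $G$ acts by projective transformations of $\mathbb P^2$, then $g=0$.
\end{proposition}
\begin{proof}
Here $G$ permutes $\Delta$, so $\Omega=\Omega_{PP'}$ consists of $d$ Galois points. Let $S$ be a singular point, of multiplicity $\mu$. It has a nontrivial stabilizer in each Galois group. These stabilizers would fix a point exceptional for $S$, so by Lemma \ref{two} there is no such point.

Hence each of the $d$ lines joining $S$ to $\Omega$ contains $n/\mu$ points of multiplicity $\mu$. This gives $1+d(n/\mu-1)=n(d-\mu)/\mu$ such points. Since $2\le\mu\le n$, we obtain $2g\le n(n-1)-n(d-\mu)(\mu-1)\le0$.
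\end{proof}

\section{The case where every Galois point is a total flex}
We show that $C$ is (FH), Hermitian, or of type (1), (2) or (4). By Fact \ref{smooth} we may assume that $C$ is singular. The group $G$ preserves the class of $D$. Hence $dQ\sim D$ for all $Q\in O$, and $G$ is finite if $g\ge1$.

Let $\Omega=\Omega_{PP'}$. Let $\Gamma=\langle G_P,G_{P'}\rangle$; if $\Delta$ is collinear we also allow $\Gamma=G$. Then $\Gamma$ preserves $\Omega$, is finite, and is doubly transitive on $\Omega$. Let $H$ be the stabilizer of $P$ and $U$ its Sylow $p$-subgroup.

\begin{lemma}\label{normal}
We have $U\subset G_P$, and $G_P$ is the only subgroup of $H$ of order $n$.
\end{lemma}
\begin{proof}
The Riemann--Roch space $\mathcal L(\Omega-2P)$ is nonzero, so it contains a nonzero $U$-invariant function. This function has a simple pole in $\Omega-P$, where the stabilizer in $U$ must be trivial. Since $H$ normalizes $U$ and is transitive on $\Omega-P$, the stabilizer $H_{P'}$ has order prime to $p$. Now $|H|=n|H_{P'}|$, so every subgroup of order $n$ contains $U$. Finally, $H/U$ is cyclic.
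\end{proof}

If $\Delta$ is collinear, the lemma shows that $G$ permutes the groups $G_P$ by conjugation. It therefore permutes the pencils of line sections through the Galois points. These pencils span the net of line sections, so Proposition \ref{linear} applies. Thus \emph{if $g\ge1$, then $\Delta$ is not collinear}.

\subsection{The case where $n$ is a power of $p$}
We claim that $\pi_P$ is ramified only at $P$. This is clear if $g=0$. Let $g\ge1$, and suppose that $\sigma\in G_P$ of order $p$ fixes $Q\ne P$. If $Q\in O$, then $\sigma$ fixes a function with divisor $d(Q-P)$, which is impossible since $p\nmid d$. If $Q\notin O$, then $\hat C\to\hat C/G$ has two wild branch points, and the Riemann--Hurwitz formula gives
$$2g-2\ge|O|(n-2)\ge3n(n-2).$$
This contradicts $2g\le n(n-1)$, and proves the claim.

So there are no cusps, and $\gamma^*\check P=(2g+2n)P$. At $P$ we have ${\rm ord}\,y'=n$. Hence $C^*$ has a single branch at $\gamma(P)$, of multiplicity $n/\rho$, whose contact with $\check P$ is $d^*=(2g+2n)/\rho\ge2$. The genus formula for $C^*$ gives $d(n/\rho-1)\le d^*-2$, that is,
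$$(n-1)(n-\rho)\le 2g.$$

If $\rho<n$, then $\rho\le n/2$ and $4g\ge n(n-1)>(d-2)^2$. By Castelnuovo's bound the net of line sections is complete. Proposition \ref{linear} then gives $g=0$, a contradiction.

Hence $\rho=n$. Then $n\mid2g$, so $g\ne1$. If $g\ge2$, then $s(\gamma)=1$ by Fact \ref{dual}(b). The same holds if $g=0$, because the separable part of $\gamma$ is totally ramified at more than two points. By Fact \ref{dual}(c), $C$ is of type (1).

\subsection{The case where $n$ is not a power of $p$}
This includes $p=0$. Let $J$ be the kernel of $\Gamma=\langle G_P,G_{P'}\rangle$ on $\Omega$, and put $Y=\hat C/J$. If $n$ is a prime power, then $H$ is cyclic by Lemma \ref{normal}, so $\Gamma/J$ is sharply doubly transitive. Otherwise Fact \ref{groups}(a) applies. In either case $\Gamma/J$ has a regular normal elementary abelian $l$-subgroup $E$, for some prime $l$. Hence $\Gamma/J=E\rtimes G_P$.

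This group is partitioned by $E$ and the $d$ conjugates of $G_P$. Fact \ref{groups}(b) gives $g(Y)=g(Y/E)$. So either $g(Y)=0$, or $g(Y)=1$ and $E$ consists of translations.

Let $x,x'$ have divisors $dP-\Omega$ and $dP'-\Omega$. Since $J\cap G_P=1$, the group $J$ multiplies $x$ by a faithful character. Thus $\hat C\to Y$ is a Kummer covering, ramified only along $\Omega$. The function $x/x'$ is a unit at a third point of $\Omega$, so it is $J$-invariant. Therefore $|J|$ is prime to $p$ and divides $d$, and
\begin{equation}\label{J}
(d/|J|)(P-P')\sim0\quad\text{on }Y.
\end{equation}

Suppose $g(Y)=0$ and $l=p$. Then $J=1$, and $\Gamma$ fixes the unique fixed point $R$ of $E$. So $P+nR$, $P'+nR$ and $dP$ are line sections. In a coordinate $t$ with $t(R)=\infty$, the net is $\langle1,t,t^d\rangle$. This is (FH).

Suppose $g(Y)=0$ and $l\ne p$, or $g(Y)=1$ and $d=4$. In the first case $E$ is not cyclic, since otherwise its normalizer would act on it by $\pm1$. So in both cases $d=4$ and $p\ne2,3$, whence $M(C)=2$. There is no cusp, since it would be fixed by $\Gamma$, which is non-cyclic of order prime to $p$. Each $\pi_P$ has $g+2$ ramification points, and $P$ is one of them. Lemma \ref{local}(a) gives $4(g+3)\le6g+6$. So $g\ge3$ and $C$ is smooth, a contradiction.

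We may now assume that $d\ge5$ and that $g(Y)=1$ for every pair $P,P'$. Then $n$ divides $24$, and $8\mid n$ only if $p=2$. So $d\in\{5,7,13\}$, or $d=25$ and $p=2$. The class of $P-P'$ on $Y$ has order $l$. By \eqref{J}, either $J=1$ and $g=1$, or $(d,|J|)=(25,5)$ and $g>1$. Take non-collinear Galois points $P_1,P_2,P_3$.

If $g=1$, the three pairs give three distinct translation groups $E$, because the $\Omega_{P_iP_j}$ are their orbits. So $d$ is prime. The groups $G_{P_i}$ are conjugate under translations, and their common linear part preserves three lines in the $d$-torsion group. It therefore acts on that group by scalars of determinant one. Hence $n\le2$, a contradiction.

If $g>1$, the only short orbits of $G_{P_1}$ on $Y$ are the origin $P_1$ and the set of eight points of order three. Put $\pi_{P_1}(P_1)=\infty$. The finite branch points of $\pi_{P_1}$ then form one orbit of a group of five homotheties centered at $\pi_{P_1}(P_2)$. So $\pi_{P_1}(P_2)$ is their barycenter. The same holds for $\pi_{P_1}(P_3)$, a contradiction.

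\section{The case where $g\ge d-1$ or there exists a vertex}
From now on we assume that some Galois point is not a total flex. We call a singular point $S$ a \emph{vertex} if its branches are cusps and
\begin{equation}\label{vertex}
G_PP=r^{-1}(S)\cup\{P\}
\end{equation}
for all $P\in\Delta$ with at most one exception.

\begin{proposition}
If $g\ge d-1$, then $C$ has a vertex.
\end{proposition}
\begin{proof}
By Riemann--Roch, $|K_{\hat C}-D|$ is nonempty. Let $F$ be its fixed part, and let $P\in\Delta$. Since $P$ is not a base point of $|D|$, we have $h^0(K_{\hat C}-D+P)=h^0(K_{\hat C}-D)$. So $F+P$ is the fixed part of $|K_{\hat C}-(D-P)|$. The class of $D-P$ is $G_P$-invariant, and hence \emph{the divisor $F+P$ is $G_P$-invariant}. In particular $F\ne0$.

A fixed part contains no fiber of $\pi_P$. So every point of $F$ is ramified for every $\pi_P$, and is a cusp. Moreover $h^0(D+F)=h^0(D)+\deg F\ge3+\deg F$, and Clifford's theorem gives $\deg F\le d-4$.

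Let $\Sigma=r({\rm supp}\,F)$ and $s=|\Sigma|\le d-4$, and fix $S\in\Sigma$. The lines $\overline{PS}$ are distinct, so all but at most $s-1$ of them miss $\Sigma\setminus\{S\}$. The $G_P$-orbit on such a line is $r^{-1}(S)$ or $r^{-1}(S)\cup\{P\}$. In the first case $P$ is exceptional, since otherwise $S$ has multiplicity $n$ and $g=0$. So \eqref{vertex} holds for all but at most $s$ points $P$.

Each $P$ satisfies \eqref{vertex} for at most one $S$. Counting among any $d$ Galois points gives $s(d-s)\le d$. Hence $s=1$, and $S$ is a vertex.
\end{proof}

\begin{proposition}\label{cone}
If $C$ has a vertex $S$, then $C$ is of type {\rm(3)} or {\rm(8)}.
\end{proposition}
\begin{proof}
Put $B=r^{-1}(S)$ and $k=|B|+1$, and let $m\ge2$ be the multiplicity of the branches at $S$. By Lemma \ref{sing}, $n=km$, and $r^*T_PC=mB+(m+1)P$ for each $P$ satisfying \eqref{vertex}. So $\pi_S$ has degree $m+1$ and is totally ramified at these points.

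Let $t:\hat C\to\mathbb P^1$ be the separable part of $\pi_S$, and let $T$ be its set of totally ramified points. Thus $|T|\ge n$. If $L\subset K(C)$ is an extension of $K(t)$ of degree $a\ge2$, then $a\le m+1$, and Riemann--Hurwitz gives
\begin{equation}\label{L}
2g(L)\ge(|T|-2)(a-1).
\end{equation}

\emph{Step 1: $G$ preserves $K(t)$.} Suppose that an automorphism $\sigma$ does not preserve $K(t)$, and put $L=K(t)\cdot\sigma K(t)$. Riemann's inequality and \eqref{L} give $|T|\le2a\le2m+2$. Moreover $\sigma T\cap T=\emptyset$. Indeed, otherwise $L$ is generated by two functions with the same polar divisor. It then has a plane model of degree $a$, and \eqref{L} gives $|T|\le a\le m+1<n$.

Let $P$ satisfy \eqref{vertex}, and let $N_P$ be its stabilizer in $G_P$, of order $m$. By the above, $N_P$ preserves $K(t)$. It also preserves $B$, and hence the pencils of line sections through $S$ and through $P$. So $N_P$ acts by projective transformations fixing $S$. By Lemma \ref{two} it permutes $\Delta\setminus\{P\}$ freely. Therefore \eqref{vertex} has no exception, $\Delta\subset T$, and a line through two Galois points contains at least $m+1$ of them.

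If $\Delta$ is not collinear, then $|T|\ge m^2+m+1>2m+2$. If $\Delta$ is collinear, each element of $G_P$ maps some point of $\Delta$ into $\Delta$. In both cases $G$ preserves $K(t)$.

\emph{Step 2: the equation.} We now have $O\subset T$, so $t$ is injective on $O$. Let $\Omega=\Omega_{PP'}$. The groups $G_P$ and $G_{P'}$ act faithfully on the $t$-line. Their images meet trivially, since a common element preserves $\Omega-P$ and $\Omega-P'$, and so fixes $P'$.

The group they generate has the orbit $\Omega\cup B$, of length $k(m+1)$. The stabilizer of a point of $B$ contains two subgroups of order $m$, so it is not cyclic. By Fact \ref{dickson} we may assume
$$t(\Omega\cup B)=\mathbb P^1(\mathbb F_q),\qquad q+1=k(m+1).$$
In particular $p\nmid m+1$, and $t=\pi_S$.

Choose coordinates with $S=(0:0:1)$, $\overline{PP'}=\{Z=0\}$ and $t=Y/X$. Let $F_\Omega$ and $F_B$ be squarefree forms in $X,Y$ with zero sets $t(\Omega)$ and $t(B)$. Both $F_\Omega$ and $F_B^mZ^{m+1}$ cut out $dmB+(m+1)\Omega$ on $\hat C$. After scaling $Z$, the curve is
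\begin{equation}\label{eq}
F_\Omega(X,Y)=F_B(X,Y)^mZ^{m+1}.
\end{equation}
So $t$ is a Kummer covering ramified only at $\Omega\cup B$. Hence $\Delta=\Omega$.

\emph{Step 3: the value of $k$.} If $k=2$, we obtain (3). If $k=3$, then $G_P$ embeds in $S_3$, so $m=2$ and $q=8$. We obtain (8).

Let $k\ge4$ and $b=k-1$. The groups $N_P$ generate a subgroup of ${\rm PGL}(2,K)$ of order greater than $d$, preserving $B$ and $\Omega$. Both sets are unions of short orbits of this group. Their sizes are $b\ge3$ and $m(b+1)+1\ge2b+3$. By Fact \ref{dickson}, the pair of sizes is $(6,20)$, $(12,30)$, $(12,50)$, or $(q_0+1,q_0^2-q_0)$ with $q_0\ge5$. In none of these is the second entry congruent to $1$ modulo $b+1$.
\end{proof}

\section{The case where $g\le d-2$ and there exists no vertex}
We show that $C$ is of type (5), (6) or (7).

\begin{lemma}\label{cusps}
Let $S$ have $b$ branches of multiplicity $m\ge2$, and write $n=(b+c)m$. If $c=0$, then $g=0$. If $c\ge1$, then $\pi_S$ is separable, and its ramification divisor has degree $2g+2cm$. To this degree the line $\overline{PS}$ contributes at least
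\begin{itemize}
\item $c(m-1)$ if $P\in\Delta$ is not exceptional, and $cm$ if in addition $p\mid m$;
\item $cm-n/e$ if $P$ is exceptional with index $e$, where $e>m$, $e\mid n$ and $be\le n$.
\end{itemize}
Moreover, $(m,c)$ is then $(2,1)$, $(3,1)$ or $(2,2)$.
\end{lemma}
\begin{proof}
The degree of $\pi_S$ is $cm+1$. Let $c\ge1$. For non-exceptional $P$, the fiber on $\overline{PS}$ is $P+mA_P$, where $A_P$ consists of $c$ points and $A_P\cup r^{-1}(S)$ is a $G_P$-orbit. If $\pi_S$ were inseparable, all coefficients would be divisible by $p$. Then $A_P=P$, and $S$ would be a vertex. For exceptional $P$, the fiber has at most $n/e+1$ points. This gives the stated contributions.

Using $n$ non-exceptional points and $g\le n-1$, we get
$$c((n-2)m-n)\le2n-2.$$
Since $n\ge(c+1)m$, this leaves the three listed pairs, and $(2,3)$ with $n=8$ or $10$. In the last case every Galois point contributes at least $3$. So $3(n+1)\le2n+10$, which is false.
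\end{proof}

\subsection{The case where $g=0$}
If $c\ge1$ in Lemma \ref{cusps}, then $nc(m-1)\le2cm$, so $(n,m,c)=(4,2,1)$. But then five lines contribute to a ramification divisor of degree $4$, which is impossible. Hence cusps can lie only over a point of multiplicity $n$. Such a point is the only singular point, and it lies on no $T_PC$. By Lemma \ref{M2}, $M(C)=2$, and the total weight is $3n-3$.

Let $f(P)=\sum(e_Q-2)$, where $Q$ runs over the ramification points of $\pi_P$ that are not cusps and $e_Q$ is the index. For distinct $P$ these sets of points are disjoint.

\emph{Suppose that there are $b\ge1$ cusps.} They form a short orbit of each $G_P$, and their total weight is at least $2n-2b$. Hence
$$\sum_P f(P)\le n+2b-3\le2n-3.$$
If $b\ge5$, Fact \ref{dickson} gives $f(P)\ge2$ for all $P$, which is too much. If $b=3$ or $4$, the $G_P$ are subgroups of $S_b$ of order at least $2b$. If $b=2$, they all contain the unique group of order $n/2$ fixing both cusps. Both cases contradict $G_P\cap G_{P'}=1$.

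So $b=1$. With the cusp at $t=\infty$, the net is $\langle1,t,\Phi(t)\rangle$, where $\deg\Phi=d$. If $p\nmid n$, then $f(P)=n-2$, contradicting $\sum f(P)\le n-1$. If $p\mid n$, then $G_P$ contains a translation group of order at least $3$, so the values of $t$ on a regular orbit sum to $0$. Hence $t(P)$ is the sum of the roots of $\Phi$ for every $P\in\Delta$, which is absurd.

\emph{So there are no cusps.} Some $P$ has $f(P)\le2$, and Fact \ref{dickson} gives $n\in\{3,4,6\}$. If $n=3$, each Galois point accounts for weight at least $2$ by Lemma \ref{local}(a), whereas the total is $6$.

Let $n=6$. The total weight is $15$, so $f(P)=2$ for all $P$. Thus $G_P\cong S_3$ and $p\ne3$. Also, $\pi_P$ is unramified at $P$ for some $P$. If $p\ne2$, then $d^*=12$, and each Galois point yields points of $C^*$ of multiplicities at least $3,3,4$. This is impossible, since $7\cdot24>110$. If $p=2$, take $P$ at which $\pi_P$ is unramified. The part of $\gamma^*\check P$ over $\gamma(P)$ has degree $2$, so $\rho=2$. By Lemma \ref{local}(b), $C^*$ is a sextic with seven triple points, which is impossible.

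Let $n=4$. The total weight is $9$. If $p=2$, then $f(P)=2$ for all $P$, which is too much. So $p\ne2$, and $C^*$ is a rational curve of degree $8$ whose delta invariants sum to $21$. Let $a_1$ and $a_2$ be the numbers of Galois points with non-cyclic and with cyclic group. Then $a_1+a_2\ge5$, and $a_2\le2$ since $f(P)=4$ in the cyclic case.

Let $\eta(Q)$ be the delta invariant of the branch of $C^*$ at $Q$. We claim that $\eta(Q)\ge w(Q)$. Since $\gamma'=(y'',xy'')$, it suffices to show that a plane branch $(u,v)$ has delta invariant at least $\min({\rm ord}\,u',{\rm ord}\,v')$. Let $\mu$ be its multiplicity. If $p\nmid\mu$, this minimum is $\mu-1$ and the claim is clear. Otherwise $\mu\ge3$. A blow-up then lowers the minimum by at most $\mu$ and the delta invariant by $\mu(\mu-1)/2\ge\mu$, so the claim follows by induction.

Each non-cyclic point gives three pairs of branches of $C^*$ that meet. Hence
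$$3a_1+\sum_Q(\eta(Q)-w(Q))\le12.$$
A cyclic point has two ramification points, of contact $4$ or $5$. If $p\ne3$, both satisfy $\eta>w$. Indeed, for contact $4$ we have $w=2$ and $\eta\ge3$. For contact $5$ we have $w=3$ and $\eta\ge6$ if $p\ne5$, and $\eta\ge10$ if $p=5$. So $3a_1+2a_2\le12$, contradicting $a_1+a_2\ge5$ and $a_2\le2$.

Let $p=3$. Then $3\le a_1\le4$, so there is a cyclic point $P$. Take a coordinate in which $G_P$ is generated by $t\mapsto it$, with $i^2=-1$, and $t(P)=\beta\ne\infty$. The net contains $t-\beta$ and $t^4(t-\beta)$. Let $t=\alpha$ be a non-cyclic point. Its group contains the involution exchanging $\beta$ with $-\alpha$ and $i\alpha$ with $-i\alpha$. The fixed points of this involution are the roots of
$$\psi=(\alpha-\beta)(t^2-\alpha^2)-2\alpha(\alpha+\beta)t.$$
So $(t-\alpha)\psi^2$ belongs to the net. Its coefficients of $t^3$, $t^2$ and $1$ are $\alpha^2\beta^2$, $-\alpha^5$ and $-\alpha^5(\alpha-\beta)^2$. The net therefore determines $\alpha^3$ if $\beta\ne0$, and $\alpha^2$ if $\beta=0$. Thus $a_1\le2$, a contradiction.

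\subsection{The case where $g=1$}
Let $A$ be the group of automorphisms of $\hat C$ modulo translations. It is cyclic, unless $\hat C$ is supersingular and either $p=3$ and $A=\mathbb Z/3\rtimes\mathbb Z/4$, or $p=2$ and $A={\rm SL}(2,3)$. It has one involution and at most four subgroups of order $3$. A cusp would give $n\ge2m$ subgroups of $A$ of order $m\in\{2,3\}$. So there are no cusps, $M(C)=2$, and the total weight is $3d$.

Take two branches $R,R'$ at a singular point $S$. For each $P\in\Delta$, choose $\sigma_P\in G_P$ with $\sigma_PR=R'$. These elements are distinct, and so are their images in $A$. Hence $a^n=1$ has more than $n$ solutions in $A$. This forces $(p,n)=(3,4)$, or $p=2$ and $n\in\{3,4,6,12\}$, with $\hat C$ supersingular. At most two of the $G_P$ have image $\{\pm1\}$ in $A$. If $p=2$, there is no translation of order $2$. We exclude $n>3$ using Fact \ref{flex}.
\begin{itemize}
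\item $(p,n)=(3,4)$. At least three projections have two points of index $4$, each of weight at least $3$. But $18>15$.
\item $(2,4)$. Every projection has a point of index $4$, of weight at least $4$. But $20>15$.
\item $(2,6)$. At least five projections have points of indices $6,3,3$. But $30>21$.
\item $(2,12)$. The group $A$ has no subgroup of order $12$, so all the $\sigma_P$ map into its subgroup of order $8$. But $13>8$.
\end{itemize}
So $p=2$, and $C$ is a quartic with two nodes or one tacnode.

Suppose that $S$ is a node. Each $\sigma_P$ multiplies the invariant differential by a primitive cube root of unity. Differentiating $\pi_P\circ\sigma_P=\pi_P$ at $R$ shows that this root determines the line $\overline{PS}$, because the two tangents at $S$ are distinct. Hence there are exactly four Galois points, lying in pairs on two lines through $S$, say $P_1+P_2\sim P_3+P_4$. The other node gives a different pairing, say $P_1+P_3\sim P_2+P_4$. Then $2P_1\sim2P_4$, which is impossible on a supersingular curve.

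So $S$ is a tacnode, say $(0:0:1)$ with tangent $X=0$. On $X=1$ the equation is $z^2+h(y)z=\Phi(y)$, with $\deg h=2$ and $\deg\Phi=4$. The involution $z\mapsto z+h$ has only one fixed point, so we may take $h=y^2$. After a substitution $z\mapsto z+ay+a'$ and a scaling, the equation becomes
$$z^2+y^2z=cy^4+y+\lambda,\qquad c\ne0.$$
The term $y$ is present because the affine curve is smooth. Let $(y_0,z_0)$ be a point of the curve, and put $y=y_0+\xi$, $z=z_0+\theta\xi$. The projection from this point is given by
\begin{equation}\label{cubic}
c\xi^3+\theta\xi^2+(\theta^2+z_0)\xi+y_0^2\theta+1=0.
\end{equation}
If it is Galois, this cubic has a triple root for three finite values of $\theta$. Each of them satisfies $\theta^2=c(\theta^2+z_0)$. Hence $c=1$ and $z_0=0$, and $C$ is of type (5).

\subsection{The case where $2\le g\le5$ and $n\in\{3,4,6,8\}$}

\begin{lemma}
We have $2P\sim2P'$ for all $P,P'\in\Delta$.
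\end{lemma}
\begin{proof}
Summing the conjugates of a canonical divisor gives $nK_{\hat C}\sim(2g-2)(D-P)$. This settles $n=3$, where $g=2$.

Otherwise $G_P$ has a subgroup of index $2$. Let $\phi:\hat C\to Y$ be the quotient by it, so that $Y$ is a double cover of $\mathbb P^1=\hat C/G_P$. By \cite[IV, Exercise 2.6]{Har},
$$\phi_*K_{\hat C}\sim\tfrac n2K_Y-2\det\phi_*\mathcal O_{\hat C}.$$
The class $K_Y$ is a pull-back from $\mathbb P^1$. So is $2\det\phi_*\mathcal O_{\hat C}$, since the determinant is invariant under the involution of $Y$. Applying $\phi^*$ and comparing degrees gives $\frac n2K_{\hat C}\sim(g-1)(D-P)$. Hence
$$(g-1)P\sim(g-1)P'.$$

This excludes $g=2$ and settles $g=3$. Let $g\in\{4,5\}$, so that $\delta(C)\ge7$. If $|(g-1)P|$ were a pencil, it would be separable with seven totally ramified points. This gives $7(g-2)\le4g-4$, which is false. By Clifford's theorem, $g=5$, $\hat C$ is hyperelliptic and $|4P|=2g^1_2$. So $2P\in g^1_2$ for all $P\in\Delta$.
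\end{proof}

Thus $\hat C$ is hyperelliptic, and $O$ lies in the fixed set $W$ of the hyperelliptic involution. This involution commutes with $G_P$ and does not belong to it. It induces an involution of $\hat C/G_P$ fixing $\pi_P(P)$ and $\pi_P(P')$. Hence $p\ne2$, and $W$ is the union of these two fibers. In particular $\Delta$ is collinear, say $\Delta=\Omega$.

The set $B=W\setminus\Omega$ is nonempty, and $G_PP=B\cup\{P\}$ for all $P\in\Delta$. So $B=r^{-1}(S)$, where $S$ is the common point of the lines $T_PC$. The branches at $S$ have multiplicity $n/(|B|+1)$. As there is no vertex, this multiplicity is $1$. Therefore $|W|=2n$, $g=n-1$ and $n\in\{3,4,6\}$, and $\pi_S$ is the hyperelliptic map.

As in Step 2 of Proposition \ref{cone}, $C$ has the equation \eqref{eq} with $m=1$, and the $G_P$ embed in ${\rm PGL}(2,K)$ with trivial intersections. The image $\bar G$ of $G$ is transitive on $W$. Given two points of $B$, each $G_P$ contains an element sending the first to the second. So the stabilizers in $\bar G$ have order at least $n+1$.

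By Fact \ref{dickson}, either $\pi_S(W)$ is equivalent to $\mathbb P^1(\mathbb F_{2n-1})$, or $n=3$ and $\bar G\cong S_4$ acts on $W$ as on the vertices of an octahedron. In the second case the four triples $B\cup\{P\}$ would be faces with a common edge, which is absurd. Hence $n=3$ gives (6), and $n=4$ gives (7).

Let $n=6$, and identify $W$ with $\mathbb P^1(\mathbb F_{11})$. The subgroup of order $3$ in $G_P$ has one orbit inside the five-point set $B$. This triple determines the subgroup, and hence $P$. So there are seven such triples, and $42$ elements of ${\rm PGL}(2,11)$ carrying one of them to $\{0,1,\infty\}$. Each carries the other two points of $B$ into a single orbit of $t\mapsto1/(1-t)$, and there are only nine such pairs.

The stabilizer of $B$ therefore has order at least $5$. Its order divides $10$: it embeds in $S_5$, and its Sylow $2$- and $3$-subgroups fix a point of $\mathbb P^1(\mathbb F_{11})$. So it contains an element of order $5$, which fixes some $P\in\Omega$. Then $B\cup\{P\}$ is an orbit of length $6$ of a finite group, with stabilizers of order divisible by $5$. Fact \ref{dickson} excludes this for $p=11$.

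\subsection{The remaining case}
Now $g\ge2$, and $n\in\{5,7\}$, or $n\ge9$, or $n=8$ and $g\in\{6,7\}$. We derive a contradiction.

\emph{Cusps with $c=1$ do not occur.} Suppose that they do. If $m=2$, or if $m=3$ and $n=9$, the conditions on $e$ in Lemma \ref{cusps} show that there is no exceptional point. That lemma then gives $g\ge4$ for $m=2$, and $g\ge7$ for $m=3$. So $g>m(m+1)/2$.

Since $S$ is not a vertex, $\pi_S$ has a fiber $P+mQ$ with $P\in\Delta$ non-exceptional and $Q\ne P$. Let $u$ be a function with this polar divisor, and let $\sigma\in G_P$ of order $m$ fix $Q$. Suppose $\sigma^*u\notin\langle1,u\rangle$. Then some $v=\sigma^*u-\lambda u$ is regular at $P$ and has a pole at $Q$. So $P$ is unramified over $K(u,v)$ and is alone in its fiber, whence $K(u,v)=K(C)$. This gives a plane model of degree at most $m+2$, contradicting $g>m(m+1)/2$.

Hence $\sigma$ fixes $P$, and comparing poles at $Q$ shows that $\sigma^*u-u$ is constant. The constant is nonzero because the pole at $P$ is simple. Therefore $p=m$. Lemma \ref{cusps} now excludes $m=3$, and for $m=2$ it gives $g=n-1\ge7$. By Riemann's inequality $\pi_S$ is the only trigonal pencil, so $G$ preserves it. Every point of $O$ is then the simple point of a wildly ramified fiber. Thus $2|O|\le2g+4=2n+2$, contradicting $|O|\ge n+2$.

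\emph{The other cusps.} Let $h$ be the number of points of $C$ whose branches are cusps. If $h\ge1$, they all have $(m,c)=(2,2)$ and multiplicity $n-4$. Then $n$ is even, and $p\ne2$ by Lemma \ref{cusps}. B\'ezout's theorem gives $h\le1$ for $n\ge10$, and the genus formula gives $h\le3$ for $n=8$.

We have $M(C)=2$. For $h=0$ this is Lemma \ref{M2}. For $h\ge1$, some line $\overline{PS}$ has contact exactly $2$ with a smooth branch.

\emph{Odd $n$.} Here $h=0$, and we argue as in \cite{F5}. By Lemma \ref{local}(a), each ramification point has weight at least $\mathfrak d-1\ge\mathfrak d/2$. So $d(g+n-1)\le6g+3n-3$, which is false for $d\ge6$.

\emph{Even $n$ and $p=2$.} Here $h=0$, so $\rho=2$ by Fact \ref{dual}, and $d^*=g+n$. A tame branch line has $\nu_\ell\ge2n/3$, and a wild one has $\lfloor\nu_\ell/n\rfloor\ge\nu_\ell/(2n)$. By Lemma \ref{local}(b), each contributes at least $\nu_\ell(n-2)/8$ to the genus formula for $C^*$. For each $P$ we have $\sum\nu_\ell=2(d^*-1)$. Hence
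$$d(n-2)/4\le d^*-2\le2n-3,$$
which is false for $n\ge8$.

\emph{Even $n\ge10$ and $p\ne2$.} In the same way, a branch line without cusps contributes at least $\nu_\ell(n/2-1)$. For at least $n$ Galois points, the $\nu_\ell$ of these lines sum to $\Lambda=2g+2n-2-hn/2$. By \eqref{polar}, $d^*=\Lambda+2+2h$. Hence
$$n(n/2-1)\le\frac{(\Lambda+1+2h)(\Lambda+2h)}{\Lambda}\le\Lambda+1+5h\le4n-3,$$
which is false.

\emph{$n=8$ and $p\ne2$.} Now $d^*=2g+16-2h$. A branch line without cusps contributes at least $3\nu_\ell$ if its index is $2$, and at least $3\nu_\ell+12$ otherwise. Consider one of the $h$ points $S$. It lowers this estimate for $\overline{PS}$ by at most $10$, since the two remaining points on that line, if they are not cusps, still give a double point of $C^*$. If $P$ is exceptional, the index is $4$ and the loss is at most $30$.

Take nine Galois points, and let $j$ of their projections have an index greater than $2$. The genus formula for $C^*$ gives
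$$27(2g+14)+12j-110h\le(2g+15-2h)(2g+14-2h)-2g.$$
For $g=6$ this yields $j\le3$. But $j=9$, because $\deg\mathcal R_P=26$ is not divisible by $4$.

For $g=7$ it yields $j\le5$. So there are two points $P,P'$ whose projections have seven branch points, all of index $2$. Then $3(D-P)\sim2K_{\hat C}\sim3(D-P')$, and $3P\sim3P'$. This trigonal pencil is unique, so it is totally ramified at every point of $O$. Hence $2|O|\le18$, contradicting $|O|\ge10$.

\section{Curves attaining the bound}
It remains to show that the listed curves have $\delta(C)=d$. For (1), (2) and (4) this is \cite{F2} and Fact \ref{smooth}. The other curves are singular of positive genus. For such curves, Sections 4--6 show that $\delta(C)\ge d$ implies $\delta(C)=d$. So it suffices to find $d$ Galois points.

For (5), take the four points with $z_0=0$ and $y_0^4+y_0=\lambda$. Equation \eqref{cubic} becomes the Kummer equation
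$$(\xi+\theta)^3=\theta^3+y_0^2\theta+1.$$

The curves (3), (6), (7) and (8) have the form \eqref{eq}, where the zeros of $F_\Omega F_B$ form $\mathbb P^1(\mathbb F_q)$. They are irreducible and meet $Z=0$ in $d$ smooth points. Let $P$ be one of these, corresponding to a linear factor $L$ of $F_\Omega$. The projection from $P$ is $x=L/Z$. We have $K(C)=K(x,t)$ with $t=Y/X$, and
$$x^{m+1}=u:=\frac{(LF_B)^m}{F_\Omega/L}\in K(t).$$
So $P$ is Galois as soon as $K(t)/K(u)$ is Galois. This holds if the zeros and the poles of $u$ are two orbits of a subgroup of ${\rm PGL}(2,q)$ of order $n$. The following table lists, up to ${\rm PGL}(2,q)$, every possible zero set of $u$ together with such a subgroup.
\begin{center}
\begin{tabular}{lll}
curve & zeros of $u$ & subgroup\\ \hline
(3) & $\{0,\infty\}$ & $t\mapsto at,\ b/t$ ($a\ne0$ a square, $b$ a non-square)\\
(6) & $\{0,1,\infty\}$ & $\langle t\mapsto1/(1-t)\rangle$\\
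(7) & $\{0,1,-1,\infty\}$ & $\langle t\mapsto(1+t)/(1-t)\rangle$\\
(7) & $\{0,1,3,\infty\}$ & $\langle t\mapsto3/t,\ t\mapsto(t-3)/(t-1)\rangle$\\
(8) & $\{0,1,\infty\}$ & ${\rm PGL}(2,2)$
\end{tabular}
\end{center}
In each row the group is transitive on the zeros and acts regularly on the other points of $\mathbb P^1(\mathbb F_q)$. This completes the proof of Theorem \ref{main}.

\end{document}
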